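\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Order}[1]{\mathcal{O}(#1)}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\xin}{x_{\textup{in}}}
\newcommand{\yin}{y_{\textup{in}}}
\newcommand{\zin}{z_{\textup{in}}}
\newcommand{\xf}{x_{\textup{fin}}}
\newcommand{\yf}{y_{\textup{fin}}}

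\begin{document}

\title{A short proof of the moment expansions\\
at a saddle--node bifurcation with a noisy slow variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the normal form of a dynamic saddle--node bifurcation whose slow
variable is driven by white noise of intensity $\sigma$. Bergeot, Berglund and
Zogheib determined the mean and variance of this variable after the bifurcation,
up to errors of order $\sigma^3$. We derive their theorem from a single
application of It\^o's formula. The same argument reduces the errors to order
$\sigma^4$. Two short complements show that the expansions hold without
discarding any sample paths, and that weak noise raises the mean on every section
beyond the fold.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification.\/}
60H10, 34F05 (primary), 34E15 (secondary).}

\noindent{\small{\it Keywords and phrases.\/}
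Fold point, slow--fast system, small noise, exit location, first integral,
It\^o's formula.}

\section{Introduction}
\label{sec:intro}

This note deals with the passage of a planar slow--fast system through a fold
under weak random forcing. The unforced passage is classical: it is governed by a
Riccati equation, and the fast variable jumps with a delay determined by the
largest zero of an Airy function~\cite{Haberman}. Noise acting on the fast
variable can trigger the jump early, see~\cite[Section~3.3]{BG}.

Noise acting on the slow variable arises in models of nonlinear energy
sinks~\cite{Bergeot}. Its effect away from bifurcations is studied in~\cite{Wu}.
Its effect at the fold was found by Bergeot, Berglund and
Zogheib~\cite[Theorem~2.1]{BBZ}, who expanded the mean and variance of the slow
variable at the moment when the fast one reaches a given level. Their proof, the
only one we know of, cuts the range of the fast variable into about $1/\sigma$
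slices, $\sigma$ being the noise intensity. On each slice they linearise the
equation, change time, solve Durbin's integral equation for a first-passage
density, extract moments by the Laplace method, and return to the nonlinear
equation by comparison. A backward induction over the slices then produces
Riemann sums for the coefficients.

We replace all these steps by one application of It\^o's formula. Let $\Phi(x,y)$
be the height at which the \emph{deterministic} orbit through $(x,y)$ reaches the
final section. Along a sample path, $\Phi$ starts at the deterministic exit height
and ends at the random one. Since the drift conserves $\Phi$, only the noise can
change it, and adding an explicit term of order $\sigma^2$ turns it into a
martingale up to an error of order $\sigma^4$.

Expanding an exit problem by solving transport equations along deterministic
orbits is an old idea. It goes back to Levinson's work on elliptic
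equations~\cite{Levinson}, and probabilistic versions can be found in
Fleming~\cite{Fleming}, Holland~\cite{Holland}, and Freidlin and
Wentzell~\cite[Chapter~2]{FW}. In the same setting, Almada Monter and
Bakhtin~\cite{AB} describe the fluctuations of order $\sigma$ of the exit point,
a scale on which the shift of the mean is not yet visible. The recursion
in~\cite[Section~5.2]{BBZ} can itself be read as a discretised transport equation.
Our contribution is to apply the classical method to the fold, where the
inequality $\dot x\geq y$ makes the required localisation elementary: we never
have to estimate the distance between the random and the deterministic fast
variables. No result of the works just cited is used in the proofs.

Section~\ref{sec:results} contains the statements, and
Section~\ref{sec:structure} an outline of the argument. The theorem is proved in
Sections~\ref{sec:det} and~\ref{sec:stoch}, and its two complements in
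Section~\ref{sec:complements}.

\section{Results}
\label{sec:results}

\subsection{Set-up}
\label{ssec:setup}

Once the time scale separation has been scaled out as
in~\cite[Section~2.1]{BBZ}, the system reads
\begin{equation}
\label{eq:sde}
 \mathrm{d}x_t = (y_t + x_t^2)\dd t\;, \qquad
 \mathrm{d}y_t = \mathrm{d}t + \sigma\dd W_t\;,
\end{equation}
where $W$ is a standard Brownian motion and $\sigma>0$ is a small parameter. We
write $z=(x,y)$ and $z_t=(x_t,y_t)$. The starting point $\zin=(\xin,\yin)$ and the
final level $\xf$ are fixed, and satisfy
\[
 \xin < 0 < \xf\;, \qquad \xin^2+\yin > 0\;.
\]
The quantity to be studied is $y_\tau$, where $\tau=\inf\{t>0 : x_t=\xf\}$.

We have $y_t=\yin+t+\sigma W_t$, while $x_t$ is continuously differentiable with
$\dot x_t\geq y_t$. Hence $x_t$ can only blow up to $+\infty$, and only after time
$\tau$. Moreover, for every finite $t\leq\tau$,
\begin{equation}
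\label{eq:lower}
 \xf \geq x_t \geq \xin + \yin t + \frac{t^2}{2} + \sigma\int_0^t W_s\dd s\;.
\end{equation}

Let $\varphi_t$ be the local flow of~\eqref{eq:sde} for $\sigma=0$. For $x<\xf$,
let $T(x,y)=T(x,y;\xf)$ be the first positive time at which $\varphi_t(x,y)$ lies
on the line $\{x=\xf\}$. The reference orbit $\varphi_t(\zin)$ has height
$y^{\det}(t)=\yin+t$, so it meets this line at height
\[
 \yf = \yin + T(\xin,\yin)\;.
\]
We denote by $x^{\det}(y)$ the abscissa of the reference orbit at height $y$.

\subsection{Main result}
\label{ssec:main}

The following statement contains~\cite[Theorem~2.1]{BBZ}, which consists
of~\eqref{eq:prob_BBZ} and of the expansions \eqref{eq:mean} and~\eqref{eq:var}
with errors $\Order{\sigma^3}$. As there, the constants in the error terms may
depend on the fixed data $\xin,\yin,\xf,h_0$.

\begin{theorem}
\label{thm:main}
Given $h_0>0$, set
\[
 \Omega_0 = \Bigl\{\,\sup_{0\leq t\leq\tau}|y_t-y^{\det}(t)|\leq h_0\Bigr\}\;,
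 \qquad
 q(t) = \xin + (\yin-h_0)t + \frac{t^2}{2}\;,
\]
and let $t_1$ be the unique positive solution of $q(t)=\xf$. Then, for all
$\sigma>0$,
\begin{equation}
\label{eq:prob}
 \fP(\Omega_0^c) \leq 2\,\e^{-h_0^2/(2t_1\sigma^2)}\;.
\end{equation}
In particular, as soon as $2\sigma\leq\min\{\yf-\yin,\,1/t_1\}$,
\begin{equation}
\label{eq:prob_BBZ}
 \fP(\Omega_0^c) \leq \frac{\yf-\yin}{\sigma}\,\e^{-\kappa/\sigma}
 \qquad\text{with } \kappa=h_0^2\;.
\end{equation}
Moreover, as $\sigma\to0$,
\begin{align}
\label{eq:mean}
 \E[y_\tau\ind{\Omega_0}] &= \yf + \tfrac12\sigma^2 D + \Order{\sigma^4}\;,\\
\label{eq:var}
 \Var[y_\tau\ind{\Omega_0}] &= \sigma^2 V + \Order{\sigma^4}\;,
\end{align}
where
\begin{equation}
\label{eq:DV}
 D = \int_{\yin}^{\yf}\partial_{yy}T(x^{\det}(y),y)\dd y\;, \qquad
 V = \int_{\yin}^{\yf}\bigl(1+\partial_yT(x^{\det}(y),y)\bigr)^2\dd y\;,
\end{equation}
and $\partial_y$ acts on the second argument of $T$.
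\end{theorem}

We add two complements, neither of which is needed for the theorem.

\begin{proposition}
\label{prop:convex}
If $x<\xf$ and $x^2+y>0$, then $\partial_{yy}T(x,y)>0$. Consequently $D>0$.
\end{proposition}

\begin{proposition}
\label{prop:indicator}
The time $\tau$ is almost surely finite, and \eqref{eq:mean} and~\eqref{eq:var}
also hold with $y_\tau$ in place of $y_\tau\ind{\Omega_0}$.
\end{proposition}

\subsection{Discussion}
\label{ssec:discussion}

Both propositions confirm numerical observations reported
in~\cite[Section~2.3]{BBZ}. In that paper, $D>0$ is proved in the limit
$\xf\to\infty$, for starting points on the orbit asymptotic to the stable branch
of the critical manifold $\{y=-x^2\}$. This rests on an evaluation of $D$ by Airy
functions~\cite[Proposition~2.2]{BBZ}, a separate deterministic computation that
we neither use nor repeat. A possible term of order $\sigma^3$ in the mean is
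discussed in~\cite[Section~2.4]{BBZ}. By~\eqref{eq:mean} and
Proposition~\ref{prop:indicator}, that term vanishes.

\begin{remark}
The bound~\eqref{eq:prob_BBZ} is a small-noise statement, here as in~\cite{BBZ}.
If $\kappa$ is to depend on $h_0$ alone, the admissible range of $\sigma$ must
depend on the starting point. To see this, take $\yin=-\sigma^{-3}$ and
$\xin=-2\sigma^{-3/2}$. Since $\dot x_\tau\geq0$, we have $y_\tau\geq-\xf^2$, which
on $\Omega_0$ forces $\tau\geq s:=\sigma^{-3}-\xf^2-h_0$. Thus
$\fP(\Omega_0)\leq\fP\{\sigma|W_s|\leq h_0\}\to0$ as $\sigma\to0$, and the left-hand
side of~\eqref{eq:prob_BBZ} tends to $1$. The right-hand side tends to $0$ for any
$\kappa>0$, because $\yf-\yin\leq t_1=\Order{\sigma^{-3}}$.
\end{remark}

\section{Structure of the proofs}
\label{sec:structure}

The generator of~\eqref{eq:sde} is $L+\frac12\sigma^2\partial_{yy}$, where
\[
 L = (y+x^2)\,\partial_x + \partial_y
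\]
is the derivative along the flow $\varphi_t$. This flow crosses the final section
from left to right on the half-line
\[
 \Sigma = \{(\xf,y) : y>-\xf^2\}\;.
\]
To compute the expectation of $g(y_\tau)$, we construct a function that equals
$g(y)$ on $\Sigma$ and is annihilated by the generator up to order $\sigma^4$.

\begin{itemize}
\item Section~\ref{sec:det} shows that $T$ is smooth (that is, $C^\infty$) up to
$\Sigma$, and solves the equation $Lu=-f$ with $u=0$ on $\Sigma$.
\item Section~\ref{ssec:local} shows that, outside an exponentially unlikely
event, the sample path stays in a fixed compact set on which these functions are
smooth.
\item Section~\ref{ssec:moments} applies It\^o's formula. The theorem follows by
taking $g(y)=y$ and $g(y)=y^2$.
\end{itemize}

Apart from It\^o calculus, the only probabilistic input to the theorem is the
standard consequence of the reflection principle
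\begin{equation}
\label{eq:reflection}
 \fP\Bigl\{\,\sup_{0\leq s\leq t}|W_s|\geq a\Bigr\} \leq 2\,\e^{-a^2/(2t)}\;,
 \qquad a,t>0\;.
\end{equation}

\section{Analysis of the deterministic flow}
\label{sec:det}

Let $G$ be the union of all deterministic orbits that meet $\Sigma$.

\begin{lemma}
\label{lem:T}
The set $G$ is open and contains the half-plane $\{x<\xf\}$. For each $z\in G$,
there is exactly one $t\in\R$ with $\varphi_t(z)\in\Sigma$. This time is a smooth
function of $z$, and equals $T(z)$ when $x<\xf$.
\end{lemma}

\begin{proof}
Along an orbit, the velocity $r=\dot x=x^2+y$ satisfies $\dot r=2xr+1$, so that
$r(t)\exp\{-2\int_0^t x(s)\dd s\}$ is increasing. Therefore
\begin{equation}
\label{eq:r}
 \text{once $r$ is positive, it remains positive.}
\end{equation}
As $r>0$ on $\Sigma$, the coordinate $x$ increases strictly after a visit to
$\Sigma$, which rules out a second visit. The time of the visit solves $x(t)=\xf$
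with $\dot x(t)>0$. By the implicit function theorem, $G$ is open and this time
depends smoothly on $z$.

If an orbit starts in $\{x<\xf\}$, the inequality $\dot x(t)\geq y(0)+t$ forces it
to reach the line $\{x=\xf\}$, so $T$ is finite. By the mean value theorem, $r$ is
positive at some time before $T$, and by~\eqref{eq:r} it still is at time $T$.
Hence the orbit lies on $\Sigma$ at that time.
\end{proof}

From now on, $T$ denotes this smooth function on all of $G$. For $z=(x,y)\in G$
and smooth $f:G\to\R$, we set
\[
 \Phi(z) = y+T(z)\;, \qquad
 (Sf)(z) = \int_0^{T(z)} f(\varphi_t(z))\dd t\;.
\]

\begin{corollary}
\label{cor:transport}
The functions $\Phi$ and $Sf$ are smooth on $G$, and
\[
 L\Phi=0\;,\quad L(Sf)=-f \quad\text{on } G\;, \qquad\qquad
 \Phi=y\;,\quad Sf=0 \quad\text{on } \Sigma\;.
\]
\end{corollary}

\begin{proof}
Smoothness follows from that of $T$ and of the flow, and the values on $\Sigma$
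from $T|_\Sigma=0$. Since $T(\varphi_s(z))=T(z)-s$, we have
\[
 \Phi(\varphi_s(z))=\Phi(z)\;, \qquad
 (Sf)(\varphi_s(z))=\int_s^{T(z)}f(\varphi_t(z))\dd t\;.
\]
It remains to differentiate at $s=0$.
\end{proof}

\section{Analysis of the stochastic system}
\label{sec:stoch}

\subsection{Localisation}
\label{ssec:local}

For $h>0$, let $\theta_h=\inf\{t\geq0 : \sigma|W_t|\geq h\}$.

\begin{lemma}
\label{lem:local}
On $\Omega_0$, one has $\tau\leq t_1$ and $|y_\tau-\yin|\leq t_1+h_0$. For
$0<h\leq h_0$, one has
\begin{equation}
\label{eq:theta}
 \tau\wedge\theta_h\leq t_1 \qquad\text{and}\qquad
 \fP\{\theta_h\leq\tau\} \leq 2\,\e^{-h^2/(2t_1\sigma^2)}\;.
\end{equation}
If in addition $h\leq\xf^2/4$, there is a compact set
$K\subset\{x<\xf\}\cup\Sigma$, independent of $\sigma$, such that $z_t\in K$ for
all $t\leq\tau\wedge\theta_h$.
\end{lemma}

\begin{proof}
Let $t\leq\tau$ be a finite time such that $\sigma|W_s|\leq h_0$ for all
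$s\leq t$. Then~\eqref{eq:lower} gives $\xf\geq x_t\geq q(t)$, whence
\[
 t\leq t_1 \qquad\text{and}\qquad
 z_t\in R:=[\min q,\,\xf]\times[\yin-h_0,\,\yin+t_1+h_0]\;.
\]
This proves the claims on $\Omega_0$ and the bound $\tau\wedge\theta_h\leq t_1$.
In particular, $\theta_h\leq\tau$ implies $\theta_h\leq t_1$, so the second part
of~\eqref{eq:theta} follows from~\eqref{eq:reflection}.

Now let $h\leq\xf^2/4$, and suppose that $x_t>0$ for some
$t\leq\tau\wedge\theta_h$. Since $\xin<0$, there is a first time $s<t$ with
$x_s=0$. At that time $y_s=\dot x_s\geq0$, and so
\[
 y_t = y_s+(t-s)+\sigma(W_t-W_s) \geq -2h \geq -\xf^2/2\;.
\]
We may thus take $K=\{(x,y)\in R : x\leq0 \text{ or } y\geq-\xf^2/2\}$.
\end{proof}

\subsection{Expectation and variance of \texorpdfstring{$y_\tau$}{the exit height}}
\label{ssec:moments}

\begin{proposition}
\label{prop:g}
For every smooth function $g:\R\to\R$,
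\begin{equation}
\label{eq:g}
 \E[g(y_\tau)\ind{\Omega_0}]
 = g(\yf)+\frac{\sigma^2}{2}\bigl[g'(\yf)D+g''(\yf)V\bigr]+\Order{\sigma^4}\;.
\end{equation}
\end{proposition}

\begin{proof}
Assume $\sigma\leq1$, and define smooth functions on $G$ by
\[
 u_0=g\circ\Phi\;, \qquad
 u_1=\tfrac12 S(\partial_{yy}u_0)\;, \qquad
 u=u_0+\sigma^2u_1\;.
\]
Neither $u_0$ nor $u_1$ depends on $\sigma$. By Corollary~\ref{cor:transport}, we
have $u=g(y)$ on $\Sigma$, as well as $Lu_0=0$ and
$Lu_1=-\frac12\partial_{yy}u_0$. Therefore
\[
 \bigl(L+\tfrac12\sigma^2\partial_{yy}\bigr)u = \tfrac12\sigma^4\partial_{yy}u_1\;.
\]
Let $h=\min\{h_0,\xf^2/4\}$ and $\rho=\tau\wedge\theta_h$. By
Lemma~\ref{lem:local}, $\rho\leq t_1$, and up to time $\rho$ the path stays in the
compact set $K\subset G$. It\^o's formula gives
\[
 u(z_\rho) = u(\zin) + \sigma\int_0^\rho\partial_yu(z_t)\dd W_t
 + \frac{\sigma^4}{2}\int_0^\rho\partial_{yy}u_1(z_t)\dd t\;.
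\]
Both integrands are bounded on $K$. The stochastic integral thus has mean zero,
and
\[
 \E[u(z_\rho)] = u(\zin)+\Order{\sigma^4}\;.
\]
On the event $\{\tau<\theta_h\}$, which is contained in $\Omega_0$, we have
$z_\rho=z_\tau\in K\cap\{x=\xf\}\subset\Sigma$. The random variables $u(z_\rho)$
and $g(y_\tau)\ind{\Omega_0}$ therefore coincide on this event. By
Lemma~\ref{lem:local}, both are bounded uniformly in $\sigma$, and the
complementary event has probability $\Order{\sigma^4}$. Hence
\[
 \E[g(y_\tau)\ind{\Omega_0}] = u_0(\zin)+\sigma^2u_1(\zin)+\Order{\sigma^4}\;.
\]
Finally, $\Phi=\yf$ along the reference orbit, so $u_0(\zin)=g(\yf)$. Integrating
the identity
\[
 \partial_{yy}u_0 = g'(\Phi)\,\partial_{yy}T + g''(\Phi)\,(1+\partial_yT)^2
\]
along this orbit, on which $\mathrm{d}t=\mathrm{d}y$, gives
$2u_1(\zin)=g'(\yf)D+g''(\yf)V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
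Since $\Omega_0^c\subset\{\theta_{h_0}\leq\tau\}$, the bound~\eqref{eq:prob}
follows from~\eqref{eq:theta}. The stated condition on $\sigma$ means that
$2\leq(\yf-\yin)/\sigma$ and $2t_1\sigma^2\leq\sigma$, which
gives~\eqref{eq:prob_BBZ}. The choice $g(y)=y$ in~\eqref{eq:g}
is~\eqref{eq:mean}. The choice $g(y)=y^2$ yields
\[
 \E[y_\tau^2\ind{\Omega_0}] = \yf^2+\sigma^2(\yf D+V)+\Order{\sigma^4}\;,
\]
and subtracting the square of~\eqref{eq:mean} proves~\eqref{eq:var}.
\end{proof}

\section{Proofs of the complements}
\label{sec:complements}

\subsection{Sign of \texorpdfstring{$D$}{D}}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
By~\eqref{eq:r}, the forward orbit of $(x,y)$ stays in $\{r>0\}$. Up to the final
section, it is thus the graph of a function $Y(\xi)$, $x\leq\xi\leq\xf$, which
solves
\[
 Y'=\frac1r\;, \qquad r=\xi^2+Y\;, \qquad Y(x)=y\;,
\]
and ends at $Y(\xf)=y+T(x,y)$. Its derivatives $Y_1=\partial_yY$ and
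$Y_2=\partial_{yy}Y$ with respect to the initial value satisfy
\[
 Y_1'=-\frac{Y_1}{r^2}\;,\quad Y_1(x)=1\;, \qquad\qquad
 Y_2'=-\frac{Y_2}{r^2}+\frac{2Y_1^2}{r^3}\;,\quad Y_2(x)=0\;.
\]
It follows that $Y_1>0$ and $(Y_2/Y_1)'=2Y_1/r^3>0$, so that
$\partial_{yy}T(x,y)=Y_2(\xf)>0$. Since $\xin^2+\yin>0$, this applies to every
point of the reference orbit with height in $[\yin,\yf)$. Hence $D>0$.
\end{proof}

\subsection{Removing the indicator function}

\begin{proof}[Proof of Proposition~\ref{prop:indicator}]
Choose $t_2>0$ such that $\xin+\yin t+t^2/4\geq\xf$ for all $t\geq t_2$. The
integral $\int_0^tW_s\dd s$ is a centred Gaussian variable of variance $t^3/3$.
For $t\geq t_2$, we thus obtain from~\eqref{eq:lower} that
\[
 \fP\{\tau\geq t\}
 \leq \fP\Bigl\{\sigma\int_0^tW_s\dd s\leq-\frac{t^2}{4}\Bigr\}
 \leq \e^{-3t/(32\sigma^2)}\;.
\]
Hence $\tau$ is almost surely finite, and each of its moments is bounded uniformly
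in $\sigma\leq1$. The Burkholder--Davis--Gundy inequality gives
$\E[W_\tau^4]\leq C\,\E[\tau^2]$ with a universal constant $C$. As
$y_\tau=\yin+\tau+\sigma W_\tau$, the moment $\E[y_\tau^4]$ is uniformly bounded
as well. For $k=1,2$, the Cauchy--Schwarz inequality and~\eqref{eq:prob} now give
\[
 \E\bigl[|y_\tau|^k\ind{\Omega_0^c}\bigr]
 \leq \E[y_\tau^{2k}]^{1/2}\,\fP(\Omega_0^c)^{1/2} = \Order{\sigma^4}\;.
\]
Dropping the indicator therefore changes the first two moments, and hence the
variance, by $\Order{\sigma^4}$.
\end{proof}

\end{document}
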